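\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\title[Counting colorings with no rainbow clique]{Counting edge-colorings of a complete graph with no rainbow $K_k$, for any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_{r,k}(K_n)$ count the $r$-edge-colorings of $K_n$ with no rainbow $K_k$. Benevides and Bastos found the asymptotics of $\rho_{r,4}(K_n)$ for $r\le24$, determined it up to a factor $r^{o(n^2)}$ for fixed $r\ge25$, and asked whether larger cliques also have just two regimes. We determine $\rho_{r,k}(K_n)$ up to a factor $1\pm r^{-cn}$ for every $k\ge4$, every $n\ge n_0$ and every $r$. The constants $c>0$ and $n_0$ depend only on $k$, so $r$ may grow arbitrarily with $n$. Almost every such coloring admits a partition of the vertices into $j$ parts such that only $m$ colors in total appear inside the parts, where $j$ and $m$ are explicit functions of $k$ and $r$. For $r\ge\binom k2$ there are exactly two regimes when $4\le k\le7$, and further regimes appear for every $k\ge8$. The proof combines a greedy construction of rainbow cliques in color templates with a stability argument and a count of nearly extremal colorings, both uniform in $r$.
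\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-coloring} of a graph $G$ is an arbitrary map $E(G)\to[r]=\{1,\dots,r\}$. A copy of $K_k$ is \emph{rainbow} if its edges have pairwise distinct colors, and $\rho_{r,k}(G)$ is the number of $r$-colorings of $G$ with no rainbow $K_k$. We study this number for $G=K_n$, and write $N=\binom n2$ throughout.

For triangles, Balogh and Li~\cite{BL} and Bastos, Benevides and Han~\cite{BBH} proved that $\rho_{r,3}(K_n)=(\binom r2+o(1))2^N$ for fixed $r\ge3$. Benevides and Bastos~\cite{BB} showed that $K_4$ behaves differently: $\rho_{r,4}(K_n)=(\binom r5+o(1))5^N$ for $6\le r\le24$, whereas $\rho_{r,4}(K_n)=r^{n^2/4+o(n^2)}$ for each fixed $r\ge25$. For general $k$ they described two constructions. One uses only $\binom k2-1$ colors. The other splits the vertices into $k-2$ parts and uses a single color inside the parts. They asked whether these constructions are optimal and whether any other regime occurs.

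We solve the counting problem for all $k\ge4$ and all $r$, with an exponentially small relative error. Put
\[
s=\binom k2-1,\qquad
r_k=\min_{1\le m\le k/2-1}s\Bigl(\frac sm\Bigr)^{1/(k-2-m)},\qquad
\theta_m=\frac{(m+1)^{k-1-m}}{m^{k-2-m}},
\]
where $m$ is an integer.

\begin{theorem}[Main theorem]\label{thm:main}
For every $k\ge4$ there are $c=c(k)>0$ and $n_0=n_0(k)$ such that the following statements hold for all $n\ge n_0$ and all $r\ge1$.
\begin{enumerate}[(i)]
\item If $r\le s$, then $\rho_{r,k}(K_n)=r^N$.
\item If $s<r<r_k$, then
\[
\rho_{r,k}(K_n)=(1\pm r^{-cn})\binom rs s^N .
\]
All but a proportion $r^{-cn}$ of the colorings counted use at most $s$ colors.
\item If $r\ge r_k$, let $m$ be the least positive integer with $r\ge\theta_m$, and let $j=k-1-m$. Then
\[
\rho_{r,k}(K_n)=(1\pm r^{-cn})\,\frac{r^N}{j!}\binom rm
\sum_{n_1+\dots+n_j=n}\binom{n}{n_1,\dots,n_j}
\Bigl(\frac mr\Bigr)^{\binom{n_1}2+\dots+\binom{n_j}2}.
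\]
All but a proportion $r^{-cn}$ of the colorings counted admit a vertex partition into $j$ parts such that at most $m$ colors in total appear inside the parts.
\end{enumerate}
\end{theorem}

For $k=4$ we have $r_4=25$ and $m=1$. Thus, uniformly for $r\ge25$,
\[
\rho_{r,4}(K_n)=(1\pm r^{-cn})\,\frac r2\sum_{a=0}^n\binom na r^{a(n-a)} .
\]
This replaces the factor $r^{o(n^2)}$ in~\cite{BB} by an asymptotic formula, including at the critical value $r=25$. The table shows the regimes for small $k$.

\begin{center}
\smallskip
\begin{tabular}{c|c|c|c}
$k$ & $s$ colors & $k-3$ parts, $m=2$ & $k-2$ parts, $m=1$\\\hline
4 & $6\le r\le24$ & none & $r\ge25$\\
5 & $10\le r\le26$ & none & $r\ge27$\\
6 & $15\le r\le33$ & none & $r\ge34$\\
7 & $21\le r\le42$ & none & $r\ge43$\\
8 & $28\le r\le51$ & $52\le r\le63$ & $r\ge64$\\
9 & $36\le r\le62$ & $63\le r\le127$ & $r\ge128$
\end{tabular}
\smallskip
\end{center}

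So the two regimes of~\cite{BB} are the only ones for $k\le7$. For every $k\ge8$ we have $s<2^{k-3}$, and hence $r_k<2s<2^{k-2}=\theta_1$. The value $r=2s$ therefore belongs to neither of them.

The main step of the proof assigns a weight to each set of colors and builds a clique one vertex at a time, always keeping the added weight below a prescribed bound. We show that such a clique can be made rainbow unless one of its steps has a very rigid form. This one lemma gives the growth rate, stability (also when two regimes tie), and the control of exceptional vertices needed for the precise count.

\subsection*{Motivation and related work}

Let $T_j(n)$ be the Tur\'an graph with $j$ parts and $n$ vertices, and let $t_j(n)$ be its number of edges. Erd\H os, Simonovits and S\'os~\cite{ESS} proved that, for $k\ge4$ and large $n$, a coloring of $K_n$ with no rainbow $K_k$ has at most $t_{k-2}(n)+1$ colors, and that the extremal coloring is unique. Theorem~\ref{thm:main} is a counting version of their result, which it contains as the limit $r\to\infty$ (see Section~\ref{sec:remarks}). A growing number of colors was considered for triangles in~\cite{BBH}. There the two-color formula is proved for $r\le2^{n/4300}$ and shown to fail for larger exponential $r$.

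Falgas-Ravry, O'Connell and Uzzell~\cite{FOU} showed that, for fixed $r$, growth rates in problems of this kind are governed by an extremal problem for color templates. Cao, Lu and Zhang~\cite{CLZ} studied that problem for an arbitrary forbidden rainbow graph. For $K_k$ they determined $\lim_nN^{-1}\ln\rho_{r,k}(K_n)$ when $r\le s^{(s+1)/(s-1)}$, and found its leading term as $r\to\infty$. They also gave a general lower bound from multipartite templates. The constructions below are those templates, specialized to cliques, and Theorem~\ref{thm:main} shows that their lower bound on the growth rate is exact for all $k\ge4$ and $r>s$.

A related question, the rainbow Erd\H os--Rothschild problem, is to maximize $\rho_{r,k}(G)$ over all graphs $G$ of order $n$; see \cite{HLO,HHMS,GPPS}. We use several ideas from this literature. Passing from colorings to templates by regularity goes back to Alon, Balogh, Keevash and Sudakov~\cite{ABKS}, and Hall's theorem is applied to palettes in~\cite{BB,CLZ}. Discarding vertices of atypical weighted degree and then averaging is a familiar device for product problems in multigraphs~\cite{MT,DFT}; see also~\cite{HHMS}. Lemma~\ref{lem:uniform}(b) plays the role of the extension property of Pikhurko and Staden~\cite{PS}. Our final count adapts the matchings and edge-disjoint blocks of \cite[Section~4.2]{BB}.

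\subsection{Proof of the lower bounds (extremal constructions)}\label{sec:lower}

Part (i) is trivial, so from now on $k\ge4$ is fixed and $r>s$. ``Rainbow-free'' always refers to $K_k$. \emph{The constants implicit in $O$, $\Omega$ and $\Theta$ depend only on $k$. Outside Section~\ref{sec:fixed}, the meaning of ``$n$ large'' does not depend on $r$.}

For $1\le j\le k-2$, let
\[
m_j=\binom k2-t_j(k)-1 .
\]
Then $s=m_1>\dots>m_{k-2}=1$. Also $m_j\ge k-1-j$, with equality when $j\ge k/2$.

\begin{definition}
A \emph{$j$-frame} $\F$ consists of an ordered partition $(V_1,\dots,V_j)$ of the vertex set, with empty parts allowed, and a set $C\subseteq[r]$ of size $m_j$. A pair of vertices is \emph{inner} if it lies within a part, and \emph{crossing} otherwise. A \emph{defect} of a coloring is an inner edge whose color is not in $C$. A coloring \emph{fits} $\F$ if it has no defect, and it is \emph{$j$-standard} if it fits some $j$-frame.
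\end{definition}

By Tur\'an's theorem every $k$-set contains at least $m_j+1$ inner pairs. Hence $j$-standard colorings are rainbow-free. If $|V_a|=n_a$, the number of colorings that fit $\F$ is
\[
Z(\F)=r^N(m_j/r)^{\sum_a\binom{n_a}2}.
\]
Define
\[
\Phi_j=\frac1{j!}\sum_{j\text{-frames }\F}Z(\F),\qquad
\lambda=\min_{1\le j\le k-2}\frac{\ln(r/m_j)}{j},\qquad
B=r^Ne^{-\lambda n^2/2}.
\]
Let $J$ be the set of those $j$ that attain the minimum, and let $j^*=\max J$. Proposition~\ref{prop:jstar} will show that the main terms in Theorem~\ref{thm:main}(ii) and (iii) are equal to $\Phi_{j^*}$.

Since $\frac1k\ln(r/s)\le\lambda\le\ln r$ and $r\ge s+1$, we have $\lambda=\Theta(\ln r)$. We also fix a constant $R=R(k)\ge k^8$ such that
\begin{equation}\label{eq:R}
J=\{k-2\}\qquad\text{for all }r\ge R .
\end{equation}
The lower bounds follow from part (b) of the next lemma.

\begin{lemma}\label{lem:lower}
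Let $j\in J$ and let $n$ be large.
\begin{enumerate}[(a)]
\item We have $\Phi_j\ge B$. If $j\ne j^*$, then $\Phi_j\le r^{-\Omega(n)}\Phi_{j^*}$.
\item The number of $j$-standard colorings is $(1\pm r^{-\Omega(n)})\Phi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m_j$. As $r/m=e^{\lambda j}$, we have
\begin{equation}\label{eq:Z}
Z(\F)=B\exp\Bigl(\frac{\lambda j}2\Bigl(n-\sum_a(n_a-n/j)^2\Bigr)\Bigr).
\end{equation}
Of the $j^n$ ordered partitions, at least $j^n/(n+1)^j$ are \emph{equitable}, that is, have part sizes differing by at most one. There are at most $r^s$ choices for $C$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_j=B\,\bigl(je^{\lambda j/2}\bigr)^n\,r^{\pm O(\ln n)},
\end{equation}
which gives (a).

For (b), note that $j!\,\Phi_j$ counts the pairs formed by a $j$-frame and a coloring that fits it. By \eqref{eq:Z} and \eqref{eq:Phi}, frames with a part smaller than $n/k$ account for at most $r^{-\Omega(n^2)}\Phi_j$ pairs. Fix any other frame $\F$, and take a uniformly random coloring that fits it. It suffices to show that, with probability $1-r^{-\Omega(n)}$, the only $j$-frames that this coloring fits are the $j!$ reorderings of $\F$.

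Consider first a frame with color set $C'\ne C$. One of its parts meets $V_1$ in at least $n/k^2$ vertices, and all edges in this intersection would need colors from $C\cap C'$. This is impossible if $m=1$. If $m>1$, then $r<R$ and the probability is at most $(1-1/m)^{\Omega(n^2)}$. A union bound over the $e^{O(n)}$ frames handles this case.

It remains to consider frames with color set $C$, for $j\ge2$. Let $H$ be the graph of edges with colors outside $C$. Given $u,v\in V_a$, choose $\lfloor n/k\rfloor$ disjoint transversals $Q$ of the other $j-1$ parts. The events that $Q\cup\{u\}$ and $Q\cup\{v\}$ are both cliques of $H$ are independent. Each fails with probability at most $1-(1-s/r)^{k^2}\le r^{-\Omega(1)}$. So, with probability $1-r^{-\Omega(n)}$, every inner pair $uv$ has such a $Q$. Then any partition into $j$ independent sets of $H$ keeps each $V_a$ together. It also separates different sets $V_a$, because $H$ contains $K_j$.
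\end{proof}

\section{Preliminary results and notation}

A $j$-frame on $n$ vertices is \emph{$\alpha$-balanced} if all its parts have size $(1/j\pm\alpha)n$. A coloring of $K_n$ is \emph{$\alpha$-close} if, for some $j\in J$, it has at most $\alpha n^2$ defects with respect to some $\alpha$-balanced $j$-frame. Sections~\ref{sec:many} and~\ref{sec:fixed} show that almost all rainbow-free colorings are $\alpha$-close, and Section~\ref{sec:fine} counts these.

\subsection{Tools from extremal graph theory}

The first tool is the stability theorem of Erd\H os and Simonovits~\cite{Sim}, combined with the graph removal lemma (see~\cite{CF}).

\begin{theorem}\label{thm:stab}
Let $F$ be a graph with $\chi(F)=j+1\ge3$, and let $\eta>0$. There is $\delta>0$ such that, for large $n$, every $n$-vertex graph with at least $t_j(n)-\delta n^2$ edges and at most $\delta n^{|V(F)|}$ copies of $F$ differs from a copy of $T_j(n)$ in at most $\eta n^2$ pairs.
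\end{theorem}

The second is the multicolor regularity lemma, with its embedding lemma (see~\cite{KS}).

\begin{theorem}\label{thm:reg}
For all $r$ and $\eps>0$ there is $M$ such that every $r$-coloring of $K_n$, $n\ge M$, has an equitable partition into $p$ clusters, $1/\eps\le p\le M$, in which all but at most $\eps p^2$ pairs of clusters are $\eps$-regular in every color.

Moreover, let $d>0$, let $\eps$ be small in terms of $d$ and $k$, and let $n$ be large. If each pair among $k$ clusters is $\eps$-regular with density at least $d$ in a color prescribed for that pair, then there is a $K_k$ with one vertex in each of these clusters and with the prescribed colors.
\end{theorem}

For $0<x\le1/2$ put $\sigma(x)=x-x\ln x-(1-x)\ln(1-x)$, so that $\sigma(x)\to0$ as $x\to0$. The number of ways to select at most $xL$ out of $L$ objects and color them is at most
\begin{equation}\label{eq:entropy}
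\sum_{i\le xL}\binom Li r^i\le r^{\sigma(x)L}.
\end{equation}

\subsection{Weights and the optimal number of parts}

For real $m\in[1,r]$ and $x>0$ define
\[
\omega(m)=\frac{\ln(r/m)}\lambda,\qquad f(x)=\sum_{i=0}^{k-1}\Bigl\lfloor\frac ix\Bigr\rfloor .
\]
Both functions are nonincreasing. We have $\omega(m_j)\ge j$, with equality exactly when $j\in J$. Distributing $k$ vertices cyclically among $j$ parts shows that $f(j)=m_j+1$.

\begin{lemma}\label{lem:num}
If $1\le m\le s$ is an integer and $f(\omega(m))\ge m+1$, then $m=m_j$ for some $j\in J$. Furthermore, every $j\in J$ satisfies $j=1$ or $j\ge k/2$, unless $(k,r)=(5,27)$, in which case $J=\{1,2,3\}$.
\end{lemma}

\begin{proof}
If $m=m_j$ with $j\notin J$, then $\omega(m)>j$. The term $i=j$ of the sum then vanishes, so $f(\omega(m))<f(j)=m+1$. This proves the first assertion for $m=s$ and for $m<\lfloor k/2\rfloor$, as these values have the form $m_j$. We will show that
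\begin{equation}\label{eq:mid}
f(\omega(m))\le m\quad\text{for }\lfloor k/2\rfloor\le m\le s-1,\quad\text{unless }(k,r,m)=(5,27,3).
\end{equation}
This implies both assertions. Indeed, for $(k,r)=(5,27)$ we have $(m_1,m_2,m_3)=(9,3,1)$ and $J=\{1,2,3\}$. Otherwise, each $j\in J$ has $f(\omega(m_j))=m_j+1$, so $m_j=s$ or $k-1-j\le m_j<\lfloor k/2\rfloor$.

The function $\omega$ is affine in $\ln m$, with $\omega(1)\ge k-2$ and $\omega(s)\ge1$. Hence, for $1<m<s$,
\[
\omega(m)\ge\ell(m):=1+(k-3)\log_s(s/m),
\]
with equality only if $\omega(1)=k-2$ and $\omega(s)=1$. Directly from the definition of $f$,
\begin{equation}\label{eq:easy}
f(x)\le\lfloor k/2\rfloor\ \text{ for }x>\tfrac{k-1}2,\qquad
f(x)\le\tbinom{k-1}2\ \text{ for }x>1 .
\end{equation}
Since $\ell(\sqrt s)=(k-1)/2$, this proves \eqref{eq:mid} when $m<\sqrt s$ or $m\ge\binom{k-1}2$. For $k=4$ there is nothing left to check.

For $k=5$ the values $m=3,4,5$ remain. If $m\in\{4,5\}$, then $\ell(m)\ge3-\log_35>3/2$, so $f(\omega(m))\le4$. If $m=3$, then \eqref{eq:easy} applies unless $\omega(3)=\ell(3)=2$. That equality forces $\omega(1)=3$ and $\omega(9)=1$, and so $r=27$.

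Now let $k\ge6$ and $\sqrt s\le m\le s-1$. With $b=\lfloor(k-1)/x\rfloor$ we have
\[
f(x)=\sum_{a=1}^b\bigl(k-\lceil ax\rceil\bigr)\le b\Bigl(k-\frac x2\Bigr)-\frac{xb^2}2\le\frac{(k-x/2)^2}{2x}=h(x)+1,
\]
where
\[
h(x)=\frac{k^2}{2x}-\frac k2-1+\frac x8 .
\]
So it suffices to show that $h(\ell(m))<m$. Put $x_1=(k-1)/2\ge5/2$. The function $h$ is positive and decreasing on $[1,x_1]$, and on this interval
\[
hh''-(h')^2=\frac{k^2\bigl((k-x)^2-4x\bigr)}{4x^4}-\frac1{64}\ge\Bigl(1-\frac1{x_1}\Bigr)^2-\frac1{64}>0,
\]
because the first fraction decreases in $x$ and $k=2x_1+1$. Thus $\ln h(\ell(m))-\ln m$ is convex in $\ln m$, and we only need to check the two endpoints.

At $m=\sqrt s$, writing $u=k-1\ge5$, we get
\[
h(x_1)=\frac{9u}{16}+\frac12+\frac1u\le0.7025\,u<\frac u{\sqrt2}<\sqrt s .
\]
At $m=s-1$ we use that $\ln s\le\frac89(k-3)$ for $k\ge6$. This gives $\ell(s-1)\ge y:=1+\frac9{8s}$. As $y(s+\frac18)<s+2<k^2/2$, we have
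\[
h(1)-h(y)=(y-1)\Bigl(\frac{k^2}{2y}-\frac18\Bigr)>(y-1)s=\frac98 .
\]
Since $h(1)=s+\frac18$, it follows that $h(\ell(s-1))\le h(y)<s-1$.
\end{proof}

\begin{proposition}\label{prop:jstar}
If $s<r<r_k$, then $j^*=1$. If $r\ge r_k$ and $m$ is the least positive integer with $r\ge\theta_m$, then $j^*=k-1-m$ and $m_{j^*}=m$.
\end{proposition}

\begin{proof}
For integers $1\le m\le k-2$ put $\psi(m)=\ln(r/m)/(k-1-m)$. With $j=k-1-m$ we have $\psi(m)\ge\ln(r/m_j)/j\ge\lambda$, and the first inequality is an equality if $m\le k/2-1$. For such $m$, the condition $\psi(m)\le\ln(r/s)$ is equivalent to $r\ge s(s/m)^{1/(k-2-m)}$. Since $r_5=27$, Lemma~\ref{lem:num} now gives $j^*=1$ for $r<r_k$, and $j^*\ge k/2$ for $r\ge r_k$.

In the latter case $m^*=k-1-j^*=m_{j^*}$ is the least minimizer of $\psi$, and $m^*+1\le k-2$. If $m<m^*$, the convex function $x\mapsto\ln(r/x)-\psi(m)(k-1-x)$ vanishes at $m$ and is negative at $m^*$. It is therefore negative at $m+1$, that is, $\psi(m+1)<\psi(m)$. So $m^*$ is the least $m$ with $\psi(m)\le\psi(m+1)$, and this inequality is equivalent to $r\ge\theta_m$.
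\end{proof}

\subsection{Labelings that are constant on most \texorpdfstring{$k$}{k}-sets}

Given a partition into $j\le k-2$ parts, call a $k$-set \emph{even} if it meets each part in $\lfloor k/j\rfloor$ or $\lceil k/j\rceil$ vertices. An even set contains exactly $m_j+1$ inner pairs. The next lemma is a multipartite variant of the lemma in \cite[Section~2.3]{BB}, with no restriction on the number of labels.

\begin{lemma}\label{lem:mix}
Take an equitable partition of $n$ vertices into $j\le k-2$ parts, with $n$ large, and label the inner pairs. Suppose that at most $\delta n^k$ even sets contain two inner pairs with different labels. Then all but $O(\delta n^2+n)$ inner pairs have the same label.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Call two disjoint inner pairs \emph{linked} if $j=1$ or if they lie in different parts. Since $k\ge\max\{4,j+2\}$, two linked pairs lie together in $\Omega(n^{k-4})$ even sets. Thus there are $O(\delta n^4)$ ways to choose two linked pairs with different labels. If $j=1$, some pair disagrees with only $O(\delta n^2)$ pairs disjoint from it, and we are done. If $j\ge2$, choose pairs $e\subseteq V_1$ and $e'\subseteq V_2$ at random. By Markov's inequality, with positive probability they have the same label and each disagrees with only $O(\delta n^2)$ pairs linked to it. Every inner pair is linked to $e$ or to $e'$.
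\end{proof}

\subsection{Lemmas on templates}

A \emph{template} $T$ on a graph $G$ assigns a nonempty \emph{palette} $T(e)\subseteq[r]$ to each edge. A $k$-clique is \emph{rainbow} in $T$ if its palettes have distinct representatives. The \emph{weight} of an edge is $w(e)=\omega(|T(e)|)$. An edge of weight $0$ has palette $[r]$ and is called \emph{full}. As $r\ge\binom k2$, distinct representatives for the non-full edges of a $k$-clique always extend to all its edges. The template of a frame has palette $C$ on inner pairs and $[r]$ on crossing pairs.

\begin{definition}
Let $(v_0,\dots,v_{q-1})$ be an ordered clique, and put $b_i=\sum_{l<i}w(v_lv_i)$. We call the edges $v_lv_i$ with $l<i$ the \emph{back edges} of $v_i$. The sequence is \emph{greedy} if $b_i\le i$ for all $i$. Position $j$ is \emph{tight} if $j\in J$, one back edge of $v_j$ has weight $j$, and all its other back edges are full.
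\end{definition}

\begin{lemma}[Greedy cliques]\label{lem:greedy}
A greedy sequence $(v_0,\dots,v_{k-1})$ that is not rainbow has a tight position $j$. Moreover, $j$ can be chosen so that the palette of the non-full back edge of $v_j$ contains the palette of some edge at $v_{k-1}$.
\end{lemma}

\begin{proof}
By Hall's theorem there is a set $E$ of edges of the clique whose palettes have a union $C$ of size $m<|E|$. Here $1\le m\le s$. Every edge of $E$ has weight at least $\omega(m)>0$, so at most $\lfloor i/\omega(m)\rfloor$ back edges of $v_i$ belong to $E$. Hence
\[
m+1\le|E|\le f(\omega(m)).
\]
By Lemma~\ref{lem:num}, $m=m_j$ for some $j\in J$. Then $\omega(m)=j$ and $f(j)=m+1$, so exactly $\lfloor i/j\rfloor$ back edges of $v_i$ belong to $E$, for every $i$. In particular, both $v_j$ and $v_{k-1}$ have a back edge in $E$. As $b_j\le j$, the one at $v_j$ has weight exactly $j$, so its palette is $C$, and the other back edges of $v_j$ are full.
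\end{proof}

The next lemma contains the two local estimates needed in Section~\ref{sec:fine}. In both, the saving is a fixed power of $r$.

\begin{lemma}\label{lem:uniform}
There is $\kappa=\kappa(k)>0$ such that the following hold for all $r>s$, all $j\in J$ and all $C\subseteq[r]$ of size $m=m_j$.
\begin{enumerate}[(a)]
\item Suppose that $K_k$ is rainbow in a template in which every palette is a singleton, $C$ or $[r]$. If the edges are colored independently and uniformly from their palettes, then the coloring fails to be rainbow with probability at most $r^{-\kappa}$.
\item Take the template of a $j$-frame with color set $C$ and parts of size at least $k$. Add a vertex $v$ whose edges to $V_a$ have palette $P_a\not\subseteq C$, for each $a\in[j]$. If $\prod_a|P_a|>mr^{j-1-\kappa}$, then $v$ lies in a rainbow $K_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\kappa\le1/2$. Suppose first that $r\ge R$, so that $j=k-2$ and $m=1$. In (a), all palettes are singletons or $[r]$, and the singletons are distinct. So the probability is at most $k^4/r\le r^{-1/2}$. In (b), the product exceeds $k^2r^{j-2}$, so we may assume that $|P_a|>k$ for all $a\ge2$. Take $v$, two vertices of $V_j$, and one vertex from each other part. Give the inner edge the color in $C$, and give the edge from $v$ to $V_1$ a color in $P_1\setminus C$. The other $k-2$ edges at $v$, and then the crossing edges, can receive new colors one at a time.

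Now let $r<R$, which leaves finitely many values of $r$. In (a), the probability is at most $1-R^{-\binom k2}$, and this is at most $r^{-\kappa}$ for small $\kappa$. In (b), the product is an integer, so for small $\kappa$ it is at least $mr^{j-1}$. Equivalently,
\[
\sum_{a=1}^j\omega(|P_a|)\le\omega(m)=j .
\]
Order the parts so that these summands are nondecreasing. Then the first $l$ of them add up to at most $l$, for every $l\le j$. Pick distinct vertices $v_0,\dots,v_{k-2}$ cyclically from $V_1,\dots,V_j$, and let $v_{k-1}=v$. We have $b_i=j\lfloor i/j\rfloor\le i$ for $i\le k-2$, and $b_{k-1}\le k-1$. So the sequence is greedy. Every non-full edge among $v_0,\dots,v_{k-2}$ has palette $C$. If the sequence were not rainbow, Lemma~\ref{lem:greedy} would therefore give $P_a\subseteq C$ for some $a$, a contradiction.
\end{proof}

\section{The regime of many colors (\texorpdfstring{$r$}{r} large)}\label{sec:many}

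When $r$ may grow with $n$, we cannot regularize all color classes. We work instead with a single graph, formed by the edges whose colors are seldom repeated.

\begin{lemma}\label{lem:many}
For every $\alpha>0$ there are $\zeta>0$, $r_0$ and $n_0$ such that, for all $r\ge r_0$ and $n\ge n_0$, at most $r^{-\zeta n^2}B$ rainbow-free colorings of $K_n$ are not $\alpha$-close.
\end{lemma}

\begin{proof}
Choose $\eta$ small in terms of $\alpha$ and $k$, and then $\delta$ small in terms of $\eta$. Take $r_0\ge\max\{R,(6/\delta)^{2/\delta}\}$. By \eqref{eq:R}, we have $J=\{k-2\}$, and so $B\ge r^{t_{k-2}(n)-n}$.

Given a coloring, let $L_v$ be the set of colors that appear on more than $\delta n$ edges at $v$. Let $L$ be the set of colors that appear on more than $\delta n^2$ edges in total. Each of these $n+1$ sets has size at most $1/\delta$. Call an edge $uv$ \emph{rare} if its color is not in $L\cup L_u\cup L_v$, and let $H$ be the graph of rare edges. Choosing the sets, then $H$, and then the colors, we see that the number of colorings with $e(H)\le t_{k-2}(n)-\delta n^2$ is at most
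\[
(r+1)^{(n+1)/\delta}\,2^N\,(3/\delta)^N\,r^{t_{k-2}(n)-\delta n^2}\le r^{-\delta n^2/2}B .
\]
It remains to show that a rainbow-free coloring with $e(H)>t_{k-2}(n)-\delta n^2$ is $\alpha$-close.

Call a $k$-set \emph{spoiled} if it contains a rare edge together with another edge of the same color. The number of spoiled sets is at most
\[
N\bigl(2\delta n\cdot n^{k-3}+\delta n^2\cdot n^{k-4}\bigr)\le2\delta n^k .
\]
Every other $k$-set contains two non-rare edges of the same color. Hence $H$ has at most $k^2\delta n^k$ copies of $K_k$ minus an edge, a graph of chromatic number $k-1$. By Theorem~\ref{thm:stab}, $H$ differs from a copy of $T_{k-2}(n)$ in at most $\eta n^2$ pairs.

With respect to the parts of this Tur\'an graph, all but $(\eta+2\delta)n^k$ even sets are unspoiled and have all their crossing edges in $H$. In each such set the two inner edges have the same color. By Lemma~\ref{lem:mix}, a single color appears on all but $\alpha n^2$ inner edges.
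\end{proof}

\section{The regimes with a fixed number of colors}\label{sec:fixed}

In this section $r>s$ is fixed, and the parameters may depend on it.

\subsection{The structure of templates of small weight}

For a vertex set $U$, let $w(U)$ be the total weight of the edges inside $U$.

\begin{lemma}[Structural lemma]\label{lem:structure}
For every $\eta>0$ there are $\delta>0$ and $p_0$ with the following property. Let $G$ be a graph on $p\ge p_0$ vertices with at least $\binom p2-\delta p^2$ edges. Let $T$ be a rainbow-free template on $G$ with $w(V(G))\le(\frac12+\delta)p^2$. Then, for some $j\in J$, there is an equitable $j$-frame on $V(G)$ such that all but at most $\eta p^2$ inner pairs are edges with palette $C$.
\end{lemma}

\begin{proof}
Consider a sequence of such templates with $p\to\infty$ and $\delta\to0$. It suffices to prove the conclusion, with $\eta=o(1)$, along a subsequence. Deleting $o(p)$ vertices affects neither the hypotheses nor the conclusion. So we may assume that $G$ has minimum degree $p-o(p)$.

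\medskip\noindent\textbf{Step 1: every set $U$ satisfies $w(U)\ge|U|^2/2-o(p^2)$.}
Suppose that $w(U)\le|U|^2/2-\eps p^2$ for a fixed $\eps>0$ and arbitrarily large $p$. Choose a set $U'$ that maximizes $(1-\eps)|U'|^2/2-w(U')$. The maximum is at least $\eps p^2/2$, so $|U'|\ge\sqrt\eps\,p$. By maximality, each vertex of $U'$ sends weight at most $(1-\eps)|U'|$ to $U'$.

Let $S\subseteq U'$ be a clique of size $i$, with $1\le i<k$. All but $o(p)$ vertices of $U'$ are common neighbors of $S$, and on average they send weight at most $(1-\eps+o(1))i$ to $S$. So we can build an ordered $k$-clique with $b_i<i$ for all $i\ge1$. It is greedy and has no tight position, contrary to Lemma~\ref{lem:greedy}.

\medskip\noindent\textbf{Step 2: bounding the weighted degrees.}
Fix $\eps>0$ and $0<\gamma<\eps/\omega(1)$. If a set $X$ consists of $\lfloor\gamma p\rfloor$ vertices of weighted degree greater than $(1+\eps)p$, then
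\[
w(V(G)\setminus X)\le\Bigl(\frac12-(1+\eps)\gamma+\frac{\omega(1)\gamma^2}2+o(1)\Bigr)p^2
\le\Bigl(\frac{(1-\gamma)^2}2-\frac{\eps\gamma}2+o(1)\Bigr)p^2 .
\]
This contradicts Step 1. As $\eps$ and $\gamma$ can be arbitrarily small, after deleting $o(p)$ vertices we may assume that all weighted degrees are at most $(1+o(1))p$.

Now the common neighbors of a clique $S$ of size $i<k$ send, on average, weight at most $i+o(1)$ to $S$. The weight that a vertex sends to $S$ lies in a finite set independent of $p$. Hence, for large $p$ and uniformly in $S$:
\begin{itemize}
\item[$(*)$] Some common neighbor sends weight at most $i$ to $S$. If none sends weight less than $i$, then all but $o(p)$ vertices are common neighbors sending weight exactly $i$.
\end{itemize}
In particular, every shorter greedy sequence extends to one of length $k$.

\medskip\noindent\textbf{Step 3: finding the partition.}
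Call a greedy sequence \emph{loose} if it has no tight position. A single vertex is loose. Tight positions are at most $k-2$, so by $(*)$ and Lemma~\ref{lem:greedy} a loose sequence has at most $k-2$ vertices. Let $j$ be the greatest length of a loose sequence, and pass to a subsequence on which $j$ is constant.

Let $S=(v_0,\dots,v_{j-1})$ be any loose sequence of length $j$. In every greedy extension of $S$ by one vertex, position $j$ must be tight. By $(*)$, it follows that $j\in J$ and that
\begin{itemize}
\item[$(**)$] all but $o(p)$ vertices $x$ send one edge of weight $j$ and $j-1$ full edges to $S$.
\end{itemize}
Take such an $x$, say with $w(xv_l)=j$, and replace $v_l$ by $x$ in $S$. No weight increases, so the new sequence is greedy. Suppose that its position $i$ is tight. Then its back weights at $i$ add up to $i$. The corresponding weights in $S$ are no smaller and add up to at most $i$, so they are the same. Thus position $i$ is tight in $S$, a contradiction. The new sequence is therefore loose.

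We have shown that all but $o(p)$ vertices lie in a loose sequence of length $j$. Applying $(**)$ to these sequences, we see that all but $o(p^2)$ edges have weight $0$ or $j$. By the bound on the total weight, at most $p^2/(2j)+o(p^2)$ edges have weight $j$. So there are at least $t_j(p)-o(p^2)$ full edges. They contain no $K_{j+1}$, since any ordering of a clique of full edges is loose. By Theorem~\ref{thm:stab}, or trivially if $j=1$, the graph of full edges differs from a copy of $T_j(p)$ in $o(p^2)$ pairs. We use the parts of this copy.

\medskip\noindent\textbf{Step 4: finding the colors.}
All but $o(p^k)$ even sets are cliques whose crossing edges are full and whose $m_j+1$ inner edges have palettes of size $m_j$. By Hall's theorem, $m_j+1$ sets of size $m_j$ have distinct representatives unless they are all equal. So the inner palettes of each such even set coincide. Label each inner pair by its palette, using $\emptyset$ for non-edges. By Lemma~\ref{lem:mix}, all but $o(p^2)$ inner pairs have the same label $C$, and necessarily $|C|=m_j$.
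\end{proof}

\subsection{From templates to colorings}

\begin{lemma}\label{lem:fixed}
For every $r>s$ and $0<\alpha<1$ there is $\zeta>0$ such that, for large $n$, at most $r^{-\zeta n^2}B$ rainbow-free colorings of $K_n$ are not $\alpha$-close.
\end{lemma}

\begin{proof}
Take $\delta$ and $p_0$ from Lemma~\ref{lem:structure} with $\eta=\alpha/4$. Choose $d>0$ with $rd\le\alpha/2$ and $\sigma(rd)\ln r\le\lambda\delta/4$. Then choose $\eps\le\min\{d,\delta,1/p_0\}$ small enough for Theorem~\ref{thm:reg}.

For each rainbow-free coloring, fix clusters $U_1,\dots,U_p$ as in that theorem. Let $G$ be the graph on $[p]$ formed by the pairs that are regular in every color. For $ab\in E(G)$, let $T(ab)$ be the set of colors of density at least $d$ between $U_a$ and $U_b$. These sets are nonempty, and $T$ is rainbow-free by the embedding statement. Call an edge of $K_n$ \emph{exceptional} unless it joins $U_a$ to $U_b$ for some $ab\in E(G)$ and has its color in $T(ab)$. There are at most $(2\eps+rd/2)n^2\le rdn^2$ exceptional edges.

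Suppose that $w(V(G))\le(\frac12+\delta)p^2$. Lemma~\ref{lem:structure} gives a frame on $[p]$. Replacing each vertex by its cluster yields an $\alpha$-balanced frame with at most $(2\eta+rd)n^2\le\alpha n^2$ defects. So the coloring is $\alpha$-close.

We count the remaining colorings. There are $e^{o(n^2)}$ choices for the clusters, $G$ and $T$. By \eqref{eq:entropy}, there are at most $e^{\lambda\delta n^2/4}$ choices for the exceptional edges and their colors. Since $|T(ab)|=re^{-\lambda w(ab)}$, the number of ways to color the other edges is at most
\[
\prod_{ab\in E(G)}|T(ab)|^{|U_a||U_b|}\le r^N\exp\bigl(-\lambda\,w(V(G))\lfloor n/p\rfloor^2\bigr)\le Be^{-\lambda\delta n^2+o(n^2)} .
\]
The total is at most $Be^{-\lambda\delta n^2/2}$ for large $n$.
\end{proof}

\section{The precise count in all regimes}\label{sec:fine}

From here on, all constants are again independent of $r$.

\subsection{Counting colorings close to a fixed frame}

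\begin{lemma}[Fine estimate]\label{lem:fine}
There are $\alpha,\beta\in(0,1)$, depending only on $k$ and satisfying $\alpha+\alpha/\beta\le\beta$, such that the following holds for large $n$, all $r>s$ and all $j\in J$. If $\F$ is a $\beta$-balanced $j$-frame, then at most $r^{-\Omega(n)}Z(\F)$ rainbow-free colorings satisfy both of these conditions:
\begin{enumerate}[(A)]
\item the number of defects is at least $1$ and at most $\alpha n^2$;
\item every vertex that lies in at least $2\beta n$ defects sends, to each part, at least $\beta n$ edges with colors outside $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m_j$ and $Z=Z(\F)$. Take $\kappa$ from Lemma~\ref{lem:uniform}, and put $c_1=1/(2k^kk!)$. Choose $\beta$ small in terms of $k$ and $\kappa$. Put $\gamma=(\beta/k^2)^{k-1}/k!$, and choose $\alpha\le\min\{\beta^2/2,\gamma/2\}$ with $\sigma(\alpha)\le\kappa\gamma/(2k^2)$.

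A \emph{star} at $v$ is a coloring of the $n-1$ edges at $v$. Given a star, call a $(k-1)$-set $Q\not\ni v$ a \emph{threat} if the edges inside $Q$ can be colored, without defects, so that $Q\cup\{v\}$ becomes rainbow. The star is \emph{dangerous} if it has at least $\gamma n^{k-1}$ threats.

\medskip\noindent\textbf{Case 1: some vertex has a dangerous star.}
Choose the vertex, its star, the set of defects and their colors. This can be done in at most $nr^{n+\sigma(\alpha)n^2}$ ways. At most $\alpha n^{k-1}$ threats contain a defect, so at least $\gamma n^{k-1}/2$ contain none. Each pair of vertices lies in at most $n^{k-3}$ threats. We can therefore greedily select at least $\gamma n^2/k^2$ pairwise edge-disjoint threats that contain no defect.

The uncolored edges must be colored from the template of $\F$, which can be done in at most $Z$ ways. In a uniformly random such coloring the selected threats are colored independently. By Lemma~\ref{lem:uniform}(a), the number of colorings in this case is at most
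\[
nr^{n+\sigma(\alpha)n^2}\,r^{-\kappa\gamma n^2/k^2}Z\le r^{-\Omega(n^2)}Z .
\]

\medskip\noindent\textbf{Case 2: no star is dangerous.}
Call a vertex \emph{large} if it lies in at least $2\beta n$ defects. Let $A$ be the set of large vertices, and let $\mu=|A|\le\beta n$. Let $D$ be the graph of defects disjoint from $A$, let $M$ be a maximal matching in $D$, and let $\nu=|M|$. By (A), $\mu+\nu\ge1$. We will save a factor $r^{-\Omega(n)}$ for each vertex of $A$ and each edge of $M$.

\smallskip\noindent\emph{Stars at large vertices.}
Let $v$ be large. Call a color \emph{common in $V_a$} if it appears on at least $\beta n/k^2$ edges from $v$ to $V_a$. Call $V_a$ \emph{diverse} if at least $\beta n$ edges from $v$ to $V_a$ have colors that are not common in $V_a$. Put $P_a=[r]$ if $V_a$ is diverse, and otherwise let $P_a$ be the set of colors common in $V_a$. In either case, fewer than $\beta n$ edges from $v$ to $V_a$ have colors outside $P_a$. So $P_a\not\subseteq C$, by (B). We claim that
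\begin{equation}\label{eq:star}
\prod_a|P_a|\le mr^{j-1-\kappa}.
\end{equation}

If not, Lemma~\ref{lem:uniform}(b) gives a model of a rainbow $K_k$. It consists of $v$ and $k-1$ vertices assigned to parts, it has no defect among those $k-1$ vertices, and its edges from $v$ to $V_a$ have colors in $P_a$. We replace these $k-1$ vertices, one at a time, by vertices of $K_n$ in the assigned parts.
\begin{itemize}
\item In a part that is not diverse, take a vertex joined to $v$ in the color prescribed by the model. There are at least $\beta n/k^2$ choices.
\item In a diverse part, take a vertex joined to $v$ in a color that is not common there and differs from the current colors of the other $s$ edges of the model. Then update the model with this color. There are at least $\beta n-s\beta n/k^2\ge\beta n/2$ choices.
\end{itemize}
The model stays rainbow, and in particular the chosen vertices are distinct. They form a threat. We obtain at least $\gamma n^{k-1}$ threats, a contradiction. This proves \eqref{eq:star}.

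Put $W=(mr^{j-1})^{n/j}$. To specify the star at $v$, choose the sets $P_a$, each of which is $[r]$ or has size at most $k^2/\beta$. Next choose the at most $k\beta n$ edges with colors outside these sets, and their colors. Finally color the remaining edges. By \eqref{eq:entropy} and \eqref{eq:star}, the number of possible stars is at most
\[
r^{O(1/\beta)}\,r^{\sigma(k\beta)n}\,\bigl(mr^{j-1-\kappa}\bigr)^{n/j}r^{k\beta n}\le Wr^{-\kappa n/(2k)} .
\]
For comparison, let $Z_A$ be the number of colorings of $K_n-A$ without defects. Each part has at least $(1/j-2\beta)n$ vertices outside $A$, so
\begin{equation}\label{eq:ZA}
Z\ge Z_A\bigl(Wr^{-2k\beta n}\bigr)^{\mu}.
\end{equation}

\smallskip\noindent\emph{The remaining defects.}
The graph $D$ has maximum degree less than $2\beta n$, and each of its edges meets $M$. So, given $A$ and $\nu$, there are at most $(n^2r^{2\sigma(2\beta)n})^\nu$ choices for $M$, $D$ and the colors on $D$. Fix them.

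A \emph{block} is an even set that is disjoint from $A$, contains an edge of $M$, and contains no other edge of $D$. We can extend any edge of $M$ to a block one vertex at a time, avoiding $A$, the vertices already chosen, and their neighbors in $D$. Each step has at least $(1/j-2\beta)n-k(2\beta n+1)\ge n/k$ choices. Hence there are at least $\nu(n/k)^{k-2}/k!$ blocks. A pair outside $M$ meets at most two edges of $M$, so it lies in at most $2n^{k-3}+\nu n^{k-4}\le3n^{k-3}$ blocks. We can thus greedily select at least $c_1\nu n$ blocks, no two of which share a pair outside $M$.

A block has one inner edge with a fixed color outside $C$, and $m$ further inner edges with palette $C$. So it can be colored to be rainbow. If the edges of $K_n-A$ outside $D$ are colored uniformly from the template of $\F$, the selected blocks are colored independently. By Lemma~\ref{lem:uniform}(a), at most $r^{-\kappa c_1\nu n}Z_A$ of these colorings are rainbow-free.

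\smallskip\noindent\emph{Summing up.}
There are at most $n^\mu$ choices for $A$. By \eqref{eq:ZA} and the choice of $\beta$, the number of colorings in Case 2 with given $\mu$ and $\nu$ is at most
\[
\Bigl(n\,r^{2k\beta n-\kappa n/(2k)}\Bigr)^{\mu}\Bigl(n^2r^{2\sigma(2\beta)n-\kappa c_1n}\Bigr)^{\nu}Z\le r^{-\Omega((\mu+\nu)n)}Z .
\]
Summing over all $\mu,\nu\ge0$ with $\mu+\nu\ge1$ gives $r^{-\Omega(n)}Z$.
\end{proof}

\subsection{Combining the lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha$ and $\beta$ from Lemma~\ref{lem:fine}. Apply Lemma~\ref{lem:many} with this $\alpha$, and apply Lemma~\ref{lem:fixed} to each of the finitely many $r$ with $s<r<r_0$. It follows that, for $n$ large in terms of $k$ alone and for all $r>s$, at most $r^{-\Omega(n^2)}B$ rainbow-free colorings are not $\alpha$-close.

Consider an $\alpha$-close rainbow-free coloring, together with a $j$-frame witnessing this. As long as some vertex violates (B), move it to a part to which it sends fewer than $\beta n$ edges with colors outside $C$. Each move lowers the number of defects by more than $\beta n$, so there are at most $\alpha n/\beta$ moves. The final frame is $\beta$-balanced and satisfies (B). Either it also satisfies (A), or the coloring is $j$-standard.

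By Lemmas~\ref{lem:lower} and~\ref{lem:fine}, the number of rainbow-free colorings that are not $j^*$-standard is therefore at most
\[
r^{-\Omega(n^2)}B+\sum_{j\in J}r^{-\Omega(n)}\,j!\,\Phi_j+\sum_{j\in J\setminus\{j^*\}}2\Phi_j\le r^{-\Omega(n)}\Phi_{j^*}.
\]
The number of $j^*$-standard colorings is $(1\pm r^{-\Omega(n)})\Phi_{j^*}$ by Lemma~\ref{lem:lower}(b), and all of them are rainbow-free. Proposition~\ref{prop:jstar} identifies $j^*$ and $m_{j^*}$, which gives (ii) and (iii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The number of regimes tends to infinity with $k$. Indeed, for fixed $m$ the threshold $\theta_m$ grows like $(1+1/m)^k$, while $r_k<k^2$ for $k\ge8$. So each fixed $m$ occurs in Theorem~\ref{thm:main}(iii) once $k$ is large.

The bound $r^{-cn}$ on the proportion of exceptional colorings is best possible apart from the value of $c$. Take a $j^*$-standard coloring of $K_{n-1}$ whose frame has nonempty parts and is unique up to reordering. Join a new vertex to all others in a single color outside $C$. The result is rainbow-free but not $j^*$-standard. By \eqref{eq:Phi} and the proof of Lemma~\ref{lem:lower}, there are at least $r^{-O(n)}\Phi_{j^*}$ such colorings.

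For fixed $n$, the number $\rho_{r,k}(K_n)$ is a polynomial in $r$. Its degree is the largest number of colors in a rainbow-free coloring, and its leading coefficient counts the extremal colorings up to renaming the colors. Let $n\ge n_0(k)$ and let $r\to\infty$ in Theorem~\ref{thm:main}. We find that the degree is $t_{k-2}(n)+1$, and that the leading coefficient is the number of unordered equitable partitions into $k-2$ parts. This recovers the theorem of~\cite{ESS}, including uniqueness.

For fixed $r>s$, our result gives
\[
\lim_{n\to\infty}\frac{\ln\rho_{r,k}(K_n)}N=\max_{1\le j\le k-2}\Bigl\{\Bigl(1-\frac1j\Bigr)\ln r+\frac1j\ln m_j\Bigr\}.
\]
Cao, Lu and Zhang~\cite{CLZ} proved that, for the random graph $G=G(n,p)$ with $pn^{2/(k+1)}\to\infty$, the ratio $\ln\rho_{r,k}(G)/e(G)$ converges in probability to the limit on the left. That rate is now explicit for every clique. We do not know for which other forbidden graphs the multipartite templates of~\cite{CLZ} are optimal. It would also be interesting to find the true order of $n_0(k)$, which is very large in our proof because of the regularity lemma.

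\end{document}
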